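\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.3cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{{\rm d}}
\newcommand{\Var}{\mathbb{V}{\rm ar}}
\newcommand{\Cov}{\mathbb{C}{\rm ov}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\allowdisplaybreaks

\begin{document}

\title[Exact asymptotics for expected supremum of fBm with drift]
{Exact asymptotics for the expected supremum of\\ fractional Brownian motion with drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathscr M(H)$ be the mean of $\sup_{t\ge0}\{B_H(t)-t\}$, where $B_H(\cdot)$ is a standard fractional Brownian motion, and let $\kappa(H)$ be the absolute moment of order $1/(1-H)$ of a standard normal random variable. As $H\uparrow1$, the bounds of Bisewski, D\c{e}bicki and Mandjes determine $\mathscr M(H)$ up to a factor of order $1/(1-H)$. We prove that $\mathscr M(H)/((1-H)\kappa(H))$ converges, and that it has an asymptotic expansion to all orders in powers of $1-H$. The limit is the mean binary entropy of the location of the maximum of an explicit Gaussian bridge. The starting point is an exact representation of $\mathscr M(H)$ that is valid for every $H\in(0,1)$. Both results hold for all moments of order $k\ge1$ of the supremum.
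\end{abstract}

\maketitle

\section{Introduction}

Fractional Brownian motion (fBm) is the standard Gaussian model for self-similar input to a queue or a risk reserve. Its all-time supremum, after a linear drift has been subtracted, has the law of the stationary workload of the queue \cite{MAN,NOR}. The mean of this supremum is known only in the Brownian case, and it grows superexponentially in $1/(1-H)$ as the Hurst parameter $H$ approaches $1$. The aim of this paper is to determine that growth exactly.

Let $B_H(\cdot)$, with $H\in(0,1)$, be the continuous centered Gaussian process on $\R$ with $B_H(0)=0$ and $\Var(B_H(t)-B_H(s))=|t-s|^{2H}$. By self-similarity we may take the drift equal to one. We put
\[
X(t):=B_H(t)-t,\qquad M:=\sup_{t\ge0}X(t),\qquad \ep:=1-H,\qquad p:=\frac1{1-H}.
\]
For real $k\ge1$, and with $\mathscr N$ a standard normal random variable, let
\[
\mathscr M_k(H):=\e\,M^k,\qquad
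\kappa_k(H):=\e|\mathscr N|^{kp}=\frac{2^{kp/2}}{\sqrt\pi}\,\Gamma\Big(\frac{kp+1}2\Big).
\]
The subscript is dropped when $k=1$.

Much is known about the law of the supremum for a fixed $H$. See \cite{HP} for the tail of $M$, and \cite{HN,MOL,MON} for small values of the driftless maximum. The dependence on $H$ is less well understood. The work closest to ours is that of Bisewski, D\c{e}bicki and Mandjes \cite{BDM}. With $\nu(H):=H^H(1-H)^{1-H}$, they show that $\frac12\nu(H)^p\kappa(H)\le\mathscr M(H)\le\frac12\kappa(H)$ for $H\in[\frac12,1)$, and they deduce in their Theorem~1 that
\begin{equation}\label{eq:BDM}
\liminf_{H\uparrow1}\frac{\mathscr M(H)}{(1-H)\,\kappa(H)}\ge\frac1{2e},\qquad
\limsup_{H\uparrow1}\frac{\mathscr M(H)}{\kappa(H)}\le\frac12 .
\end{equation}
These bounds differ by an unbounded factor. For $H\in(0,\frac12]$, in contrast, their bounds have a bounded ratio. Bisewski \cite{BIS} later found a lower bound that is very good for $H\le\frac12$ but tends to zero as $H\uparrow1$. Bisewski, D\c{e}bicki and Rolski computed $\mathscr M'(\frac12)$ in \cite{BDR1}. In \cite{BDR2} they found the $H$-derivative at $H=1$ of the expected supremum over a \emph{fixed finite} horizon, a quantity that stays bounded.

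Our results concern the normalized moments
\[
\mathscr R_k(H):=\binom{kp}{k}\frac{\mathscr M_k(H)}{\kappa_k(H)},\qquad\text{so that}\qquad
\mathscr R_1(H)=\frac{\mathscr M(H)}{(1-H)\,\kappa(H)};
\]
binomial coefficients are defined through the Gamma function. We need the functions
\[
S_\ep(t):=\frac{t^{1-2\ep}+(1-t)^{1-2\ep}-1}{2\ep},\qquad
\ell_\ep(t):=\frac{|t|^{2-2\ep}-t^2}{2\ep},\qquad
d_\ep(t):=\ell_\ep(t)-\ell_\ep(1-t).
\]
Here $S_\ep\ge0$ is defined on $(0,1)$, and at the endpoints by its limits. Letting $\ep\downarrow0$ gives
\[
S_0(t)=-t\log t-(1-t)\log(1-t),\qquad \ell_0(t)=-t^2\log|t|,
\]
so $S_0$ is the binary entropy. Since $\Cov(B_H(t),B_H(1))=t+\ep d_\ep(t)$, the process
\[
Z_\ep(t):=\ep^{-1/2}\big(B_H(t)-(t+\ep d_\ep(t))B_H(1)\big),\qquad t\in[0,1],
\]
is a rescaled fractional Brownian bridge, independent of $B_H(1)$. Its covariance is
\begin{equation}\label{eq:K}
K_\ep(s,t)=\ell_\ep(s)+\ell_\ep(t)-\ell_\ep(t-s)-s\,d_\ep(t)-t\,d_\ep(s)-\ep\,d_\ep(s)d_\ep(t).
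\end{equation}
Let $Z_0$ be the centered Gaussian process with covariance $K_0=\lim_{\ep\downarrow0}K_\ep$. It has a continuous version by \eqref{eq:incr} below. Up to normalization, this limiting bridge was introduced in \cite{BDR2}. Finally, for $\ep\in[0,1)$ and $\beta,y\in\R$, let $\sigma(\ep,\beta,y)$ be the first point at which
\begin{equation}\label{eq:W}
W(t):=Z_\ep(t)+\beta\,d_\ep(t)+y\,t,\qquad t\in[0,1],
\end{equation}
attains its maximum.

The first main result closes the gap in \eqref{eq:BDM}. Let $Y_1:=0$. For $k>1$ let $Y_k$ be Gamma distributed with shape $k-1$ and rate $\sqrt k$, independent of $Z_0$.

\begin{theorem}\label{thm:1}
Let $k\ge1$ and $\mathscr C_k:=\e\,S_0\big(\sigma(0,\sqrt k,Y_k)\big)$. Then $0<\mathscr C_k\le\log2$, and there are real numbers $c_{k,1},c_{k,2},\ldots$ such that, for every integer $m\ge1$,
\[
\mathscr R_k(H)=\mathscr C_k+\sum_{j=1}^{m-1}c_{k,j}(1-H)^j+O\big((1-H)^m\big),\qquad H\uparrow1 .
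\]
In particular, with $\mathscr C:=\mathscr C_1$,
\begin{equation}\label{eq:main}
\mathscr M(H)=\big(\mathscr C+O(1-H)\big)\,(1-H)\,\kappa(H),\qquad H\uparrow1 .
\end{equation}
\end{theorem}

By Stirling's formula, \eqref{eq:main} gives $\mathscr M(H)\sim\sqrt2\,\mathscr C\,\ep\,(e\ep)^{-1/(2\ep)}$.

The second main result is not asymptotic, and it covers the whole range of $H$. Let $R$ have the chi distribution with $kp-1$ degrees of freedom, whose density is proportional to $x^{kp-2}e^{-x^2/2}$ on $(0,\infty)$. Let $V:=0$ if $k=1$, and let $V$ be ${\rm Beta}(k-1,kp-k)$ distributed if $k>1$. We take $R$, $V$ and $Z_\ep$ independent.

\begin{theorem}\label{thm:2}
For all $H\in(0,1)$ and $k\ge1$,
\begin{equation}\label{eq:rep}
\mathscr R_k(H)=\e\,S_\ep\big(\sigma(\ep,\sqrt\ep\,R,RV/\sqrt\ep)\big).
\end{equation}
For $H\in(0,\frac12]$ we have $\mathscr R_k(H)\ge(4^\ep-1)/(2\ep)$, and for $H\in[\frac12,1)$ we have
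\begin{equation}\label{eq:bounds}
\frac12\binom{kp}{k}\nu(H)^{kp}\le\mathscr R_k(H)\le\frac{4^\ep-1}{2\ep}\le1 .
\end{equation}
For $k=1$, the third term in \eqref{eq:bounds} is at most $4$ times the first.
\end{theorem}

For the mean, \eqref{eq:rep} reads
\[
\mathscr M(H)=\tfrac12\,\kappa(H)\;\e\big[\sigma^{2H-1}+(1-\sigma)^{2H-1}-1\big],\qquad\sigma=\sigma(\ep,\sqrt\ep\,R,0).
\]
At $H=\frac12$ we have $S_\ep\equiv1$, and \eqref{eq:rep} returns the moments $2^{-k}\Gamma(k+1)$ of the exponential law. The lower bound in \eqref{eq:bounds} comes from the one-point argument of Norros used in \cite[Prop.~1]{BDM}. Bounds for higher moments were suggested as a problem in \cite[Section~5]{BDM}.

The remaining sections are arranged as follows. Section~\ref{sec:rep} derives an identity for $\e(M-u)^+$, which replaces the infinite horizon by the unit interval. Section~\ref{sec:near} shows that the bridge functional in this identity has a Taylor expansion of every order at $H=1$. Section~\ref{sec:proofs} contains the proofs of Theorems \ref{thm:1} and \ref{thm:2}, and Section~\ref{sec:disc} lists some open questions.

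\section{Exact representation}\label{sec:rep}

In this section $H\in(0,1)$ is fixed. We write $\phi$ and $\Psi$ for the density and the tail function of $\mathscr N$, and $\mu(g):=\int g\,\dd\mu$. Throughout the paper, $\psi$ is a fixed smooth function that equals $1$ on $[0,1]$ and has support in $(-\frac12,\frac32)$.

We use two standard facts. First, a continuous Gaussian process on an interval, all of whose increments have positive variance, has almost surely at most one maximizer \cite[Lemma~2.6]{KP}. Second, if $\mu$ is a finitely supported signed measure of total mass zero, then
\begin{equation}\label{eq:spec}
\Var\,\mu(B_H)=\frac{\Gamma(2H+1)\sin(\pi H)}{2\pi}\int_\R\Big|\int e^{i\omega t}\mu(\dd t)\Big|^2\frac{\dd\omega}{|\omega|^{1+2H}}.
\end{equation}
By \eqref{eq:spec} and Fourier inversion, $\psi-1$ belongs to the Cameron--Martin space of $B_H$.

Let $M_T:=\max_{[0,T]}X$, and let $\tau_T$ be the location of this maximum. Since
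\[
\e M_T=T^H\,\e\max_{t\in[0,1]}\{B_H(t)-T^{1-H}t\},
\]
the function $T\mapsto\e M_T$ is locally Lipschitz on $(0,\infty)$. The idea of studying its increments through the stationarity of the increments of $B_H$ is borrowed from work on persistence \cite{AGP,MOL}.

\begin{lemma}\label{lem:end}
For every $T>0$ we have $\tau_T\in(0,T)$ almost surely, and
\[\e\big[\tau_T^{2H-1}+(T-\tau_T)^{2H-1}\big]<\infty.\]
\end{lemma}

\begin{proof}
For $\delta<T/4$, let $A$ be the set of paths $x$ with $\max_{[0,T]}x-\max_{[2\delta,T]}x\ge\delta^H$. We have
\[
\e\Big[M_T-\max_{[2\delta,T]}X\Big]=\e M_T-\e M_{T-2\delta}+2\delta=O(\delta),
\]
so Markov's inequality gives $\p(X\in A)=O(\delta^{1-H})$. Put $h_\delta(t):=\delta^H(\psi(t/\delta)-1)$. By self-similarity, its Cameron--Martin norm does not depend on $\delta$. If $\tau_T\le\delta$, then $X+h_\delta\in A$. The Cameron--Martin formula and H\"older's inequality therefore give, for every $\theta\in(0,1)$,
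\[
\p(\tau_T\le\delta)\le C_\theta\,\p(X\in A)^\theta=O(\delta^{\theta(1-H)}).
\]
Choosing $\theta$ with $\theta(1-H)>1-2H$ settles the left endpoint. The process $X(T-t)-X(T)$ is an fBm with drift $+1$, and the same argument applied to it settles the right endpoint.
\end{proof}

The next lemma is the key step. Let $q$ be a smooth probability density with compact support in $(0,\infty)$, and put $f(x):=\int(x-u)^+q(u)\,\dd u$. Then $f''=q$, $0\le f'\le1$, and $f'$ vanishes on $(-\infty,0]$.

\begin{lemma}\label{lem:der}
The function $T\mapsto\e f(M_T)-\e f(X(T))$ is Lipschitz on each compact subinterval of $(0,\infty)$, uniformly in $q$. Its right derivative equals
\[
2\ep H\,T^{2H-1}\,\e\big[q(X(T))\,S_\ep(\tau_T/T)\big].
\]
\end{lemma}

\begin{proof}
As $X(T)$ is normal with mean $-T$ and variance $T^{2H}$,
\begin{equation}\label{eq:heat}
\frac{\dd}{\dd T}\,\e f(X(T))=HT^{2H-1}\,\e\,q(X(T))-\e f'(X(T)),
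\end{equation}
and $\e\,q(X(T))\le T^{-H}$. Also $0\le f(M_{T+\delta})-f(M_T)\le M_{T+\delta}-M_T$. This proves the Lipschitz claim. Now fix $T$ and $q$, and let $\delta\downarrow0$.

\emph{Step 1: extending the interval is equivalent to shifting it.} Put
\[
M':=\max_{[\delta,T+\delta]}X,\qquad U_+:=M_{T+\delta}-M_T,\qquad U_-:=M_{T+\delta}-M' .
\]
Let $w$ be the larger of the oscillations of $X$ on $[0,\delta]$ and on $[T,T+\delta]$. Then $0\le U_\pm\le w$. Moreover $\e U_\pm=O(\delta)$, because $\e M'=\e M_T-\delta$. Since $\e w^n=O(\delta^{nH})$ for all $n$,
\[
\e[wU_\pm]\le\delta^{H/2}\,\e U_\pm+\e\big[w^2;\,w>\delta^{H/2}\big]=o(\delta).
\]
If $U_+>0$, then $X(T)\le M_T\le M_{T+\delta}\le X(T)+w$. Hence
\[|f(M_{T+\delta})-f(M_T)-U_+f'(X(T))|\le\|q\|_\infty\,wU_+.\]
If $U_->0$, then $X(T)\le M_{T+\delta}=M_\delta\le w$. Hence $0\le U_-f'(X(T))\le\|q\|_\infty\,wU_-$. As $U_+-U_-=M'-M_T$, we obtain
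\begin{equation}\label{eq:step1}
\e f(M_{T+\delta})-\e f(M_T)=\e\big[(M'-M_T)f'(X(T))\big]+o(\delta).
\end{equation}

\emph{Step 2: Gaussian interpolation.} Let $\rho(t):=\Cov(B_H(t),B_H(T))$, and put
\[D_0:=X(T),\qquad D_1:=X(T-\delta)-X(-\delta).\]
The process $X(\delta+\cdot)-X(\delta)$ has the law of $X$, so $\e[(M'-X(\delta))f'(D_0)]=\e[M_Tf'(D_1)]$. Gaussian integration by parts in the term $\e[X(\delta)f'(D_0)]$ then yields
\begin{equation}\label{eq:shift}
\e\big[(M'-M_T)f'(D_0)\big]=\e\big[M_T(f'(D_1)-f'(D_0))\big]+\rho(\delta)\,\e\,q(D_0)-\delta\,\e f'(D_0).
\end{equation}
Let $\eta$ be a copy of $D_1-D_0$ that is independent of $X$, and define
\[
D_\lambda:=(1-\lambda)D_0+\lambda D_1+\sqrt{\lambda(1-\lambda)}\,\eta,\qquad\lambda\in[0,1].
\]
Every $D_\lambda$ has mean $-T$ and variance $T^{2H}$. Thus, for $\lambda\in(0,1)$, the derivative $\dot D_\lambda$ with respect to $\lambda$ is centered and independent of $D_\lambda$. Furthermore
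\[
\Cov(X(t),\dot D_\lambda)=\rho(t+\delta)-\rho(\delta)-\rho(t)=:c(t).
\]
The maximum over $[0,T]$ is a Lipschitz functional of the path, and its derivative at $X$ in the direction $c(\cdot)$ is $c(\tau_T)$. Integrating by parts with respect to $\dot D_\lambda$ gives
\[
\frac{\dd}{\dd\lambda}\,\e[M_Tf'(D_\lambda)]=\e[M_T\,q(D_\lambda)\dot D_\lambda]=\e[q(D_\lambda)\,c(\tau_T)].
\]
We integrate over $\lambda$ and insert the result in \eqref{eq:shift}. The terms containing $\rho(\delta)$ cancel, which leaves
\begin{equation}\label{eq:step2}
\e\big[(M'-M_T)f'(D_0)\big]=\int_0^1\e\big[q(D_\lambda)\big(\rho(\tau_T+\delta)-\rho(\tau_T)\big)\big]\dd\lambda-\delta\,\e f'(D_0).
\end{equation}

\emph{Step 3: the limit.} For $t\in(0,T)$ we have $\rho'(t)=H(t^{2H-1}+(T-t)^{2H-1})$ and
\[
|\rho(t+\delta)-\rho(t)|\le C\delta\,\big(1+t^{2H-1}+(T-t)^{2H-1}\big).
\]
For $H\ge\frac12$ this holds because $\rho$ is locally Lipschitz. For $H<\frac12$ it follows from the inequality $|x^{2H}-y^{2H}|\le|x-y|\,x^{2H-1}$, valid for $x>0$ and $y\ge0$. Also, $D_\lambda\to X(T)$ in probability. By Lemma~\ref{lem:end} and dominated convergence, \eqref{eq:step1} and \eqref{eq:step2} show that $\e f(M_T)$ has right derivative $\e[q(X(T))\rho'(\tau_T)]-\e f'(X(T))$. Subtracting \eqref{eq:heat} completes the proof.
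\end{proof}

The rest of the paper revolves around the function
\[
F(\ep,\beta,y):=\e\,S_\ep\big(\sigma(\ep,\beta,y)\big).
\]

\begin{proposition}\label{prop:stop}
For all $H\in(0,1)$ and $u\ge0$ we have $\e(M-u)^+=\int_0^\infty J(T,u)\,\dd T$, where
\[
J(T,u):=2\ep H\,T^{H-1}\,\phi\Big(\frac{u+T}{T^H}\Big)\,F\Big(\ep,\ \sqrt\ep\,\frac{u+T}{T^H},\ \frac{u}{\sqrt\ep\,T^H}\Big).
\]
\end{proposition}

\begin{proof}
Given $X(T)=u$, the process $X$ on $[0,T]$ has the law of
\[
X^u(t):=X(t)+(u-X(T))\,T^{-2H}\rho(t).
\]
By self-similarity, $\ep^{-1/2}T^{-H}X^u(T\,\cdot)$ has the law of \eqref{eq:W}, with $\beta$ and $y$ as in the definition of $J$. The derivative in Lemma~\ref{lem:der} therefore equals $\int q(v)J(T,v)\,\dd v$.

We claim that $J(T,\cdot)$ is finite and continuous on $\R$. The function $\rho$ is strictly increasing on $[0,T]$. So for $u<u'$, every maximizer of $X^u$ is at most every maximizer of $X^{u'}$. For Lebesgue almost every $u$, the conclusions of Lemma~\ref{lem:end} hold for the maximizer of $X^u$. Any bounded set of values of $u$ lies between two such values. For $u$ in such a set, all maximizers $\tau^u$ of $X^u$ thus lie in $(0,T)$, and the variables $S_\ep(\tau^u/T)$ have a common integrable majorant. For each fixed $u$, the uniqueness result applied on $(0,T)$ shows that $\tau^u$ is almost surely unique. Hence $\tau^{u'}\to\tau^u$ almost surely as $u'\to u$, and the claim follows.

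Now integrate the derivative in Lemma~\ref{lem:der} over $[T_0,T_1]\subset(0,\infty)$, and let the support of $q$ shrink to $u$ from the right. The derivative is bounded on $[T_0,T_1]$ uniformly in $q$, so
\[
\Big[\e(M_T-u)^+-\e(X(T)-u)^+\Big]_{T=T_0}^{T=T_1}=\int_{T_0}^{T_1}J(T,u)\,\dd T .
\]
Since $J\ge0$, letting $T_0\downarrow0$ and $T_1\uparrow\infty$ proves the assertion.
\end{proof}

\section{Nearly ballistic regime}\label{sec:near}

In this section we expand $F$ around $(\ep,\beta)=(0,\beta_0)$, for a fixed $\beta_0>0$. One cannot simply differentiate a likelihood ratio, because a change of $\ep$ changes the roughness of the paths. Instead we show that the maximizer of $W$ can be located with exponential accuracy in $N$ from only $N^5$ adaptively chosen values of $W$. The law of so few values depends on $\ep$ in a controlled way.

Adaptive refinement of this kind has been used as a numerical method, for Brownian motion in \cite{CHH,GVM} and for fBm in \cite{WW}. The passage from fast approximation to smoothness follows the pattern of Bernstein's inverse theorems. Below, constants may depend on $\beta_0$ but never on $N$, $\ep$ or $y$.

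\subsection{Covariance estimates}
For $\ep\in[0,\frac12]$ the function $S_\ep$ is concave and symmetric about $\frac12$. Hence
\begin{equation}\label{eq:Smax}
0\le S_\ep\le S_\ep(\tfrac12)=\frac{4^\ep-1}{2\ep}\le1,
\end{equation}
where the fraction is read as $\log2$ at $\ep=0$. Since $d_\ep'=2(1-\ep)S_\ep-1$, we get $|d_\ep'|\le1$ on $[0,1]$. With $r=|t-s|$, formula \eqref{eq:K} then gives
\begin{equation}\label{eq:incr}
\Var(Z_\ep(t)-Z_\ep(s))\le2\ell_\ep(r)+2r^2\le2r^{2-2\ep}\log(e/r).
\end{equation}

The formulas for $S_\ep$, $\ell_\ep$, $d_\ep$ and $K_\ep$ extend holomorphically to complex values $z$ of $\ep$ with $|z|\le\frac18$. Write
\[
\frac{|t|^{-2z}-1}{2z}=\int_0^1|t|^{-2zs}\log(1/|t|)\,\dd s .
\]
This shows that, uniformly in such $z$, the derivative $S_z'$ is bounded in $L^2(0,1)$, and $\psi d_z$ and $(\psi d_z)''$ are bounded in $L^2(\R)$. In particular,
\begin{equation}\label{eq:holder}
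S_z(0)=S_z(1)=0,\qquad|S_z(t)-S_z(s)|\le C|t-s|^{1/2}.
\end{equation}

For a finitely supported real signed measure $\mu$ on $(0,1)$, put $K_z[\mu]:=\iint K_z\,\dd\mu\,\dd\mu$ and $\|\mu\|^2:=K_0[\mu]$. Let $G_j:=2^{-j}\mathbb Z\cap[0,1]$. Given a scale $r>0$, we define cells and bumps by
\[
I_i:=[ir,(i+1)r),\qquad\psi_i(t):=r\,\psi(t/r-i).
\]
An integer $i$, or its cell, is called \emph{inner} if $i\ge1$ and $(i+\frac32)r\le1$. The bumps with inner indices are supported in $(0,1)$. Points of $[0,1]$ that lie in no inner cell are within distance $2r$ of $\{0,1\}$.

\begin{lemma}\label{lem:cov}
We have $\|\mu\|>0$ for $\mu\ne0$, and the following hold with a constant $C$ independent of $\mu$.
\begin{itemize}
\item[(i)] $|\mu(d_z)|\le C\|\mu\|$ for $|z|\le\frac18$.
\item[(ii)] $\sum_{i\ {\rm inner}}\mu(\psi_i)^2\le C\|\mu\|^2$ for every scale $r$.
\item[(iii)] If $N\ge8$, $\mu$ is supported in $G_N$ and $|z|\le1/N$, then $|K_z[\mu]-K_0[\mu]|\le CN|z|\,\|\mu\|^2$.
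\end{itemize}
\end{lemma}

\begin{proof}
Add masses at $0$ and $1$ to $\mu$ so that the resulting measure $\tilde\mu$ annihilates affine functions. Let $\hat\mu(\omega):=\int e^{i\omega t}\tilde\mu(\dd t)$; this function is bounded, and it is $O(\omega^2)$ at the origin. We have
\[\ep^{-1/2}\tilde\mu(B_H)=\mu(Z_\ep)+\sqrt\ep\,\mu(d_\ep)B_H(1),\]
with independent terms on the right. By \eqref{eq:spec} and analytic continuation, for $|z|\le\frac18$,
\begin{equation}\label{eq:Kz}
K_z[\mu]=\frac{\Gamma(3-2z)\sin(\pi z)}{2\pi z}\int_\R|\hat\mu(\omega)|^2|\omega|^{2z-3}\dd\omega-z\,\mu(d_z)^2 .
\end{equation}
In particular $\|\mu\|^2=\int|\hat\mu|^2|\omega|^{-3}\dd\omega$, which is positive for $\mu\neq0$. Let $g$ be a compactly supported function with $g,g''\in L^2(\R)$. Fourier inversion, the Cauchy--Schwarz inequality and the bound $|\omega|^3\le r^{-3}+r\omega^4$ give
\begin{equation}\label{eq:dual}
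|\tilde\mu(g)|^2\le\|\mu\|^2\big(r^{-3}\|g\|_2^2+r\|g''\|_2^2\big),\qquad r>0.
\end{equation}

For (i), take $g=\psi d_z$ and $r=1$, and note that $d_z(0)=d_z(1)=0$. For (ii), take $g=\sum_{i\ {\rm inner}}\mu(\psi_i)\psi_i$. Each point lies in at most two of the supports, so the bracket in \eqref{eq:dual} is at most $C\sum\mu(\psi_i)^2$, whereas $\tilde\mu(g)=\sum\mu(\psi_i)^2$.

For (iii) it suffices, by the Schwarz lemma, to prove $|K_z[\mu]|\le C\|\mu\|^2$ for $|z|\le1/N$. By (i), only the integral in \eqref{eq:Kz} needs attention. We split it into three ranges.

If $|\omega|\le1$, then \eqref{eq:dual} with $g(t)=\psi(t)(e^{i\omega t}-1-i\omega t)$ gives $|\hat\mu(\omega)|\le C\omega^2\|\mu\|$. If $1<|\omega|\le\pi2^N$, then $|\omega|^{2/N}\le C$. For the remaining range we use that $\hat\mu$ has period $2\pi2^N$, and that for $|\omega|\le\pi2^N$
\[
\sum_{l\in\mathbb Z\setminus\{0\}}|\omega+2\pi2^Nl|^{2/N-3}\le C2^{-3N}\le C'|\omega|^{-3}.
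\]
Thus each range contributes at most $C\|\mu\|^2$.
\end{proof}

\subsection{Adaptive approximation}
For a constant $L$ to be chosen, and $0\le j\le N$, we define the sets of near-maximizers of the process \eqref{eq:W} by
\[
\Delta_j:=LN2^{-j},\qquad E_j:=\Big\{t\in G_j:\ W(t)\ge\max_{G_j}W-\Delta_j\Big\}.
\]

\begin{lemma}\label{lem:near}
There are constants $L$ and $C$ such that, for all large $N$ and all $\ep\in[0,N^{-7}]$, $|\beta-\beta_0|\le1$ and $y\in\R$, the following hold outside an event of probability at most $C2^{-N/8}$.
\begin{itemize}
\item[(a)] For each $j\le N$ and each closed interval $I$ between consecutive points of $G_j$, we have $\max_IW\le\max_{\partial I}W+\Delta_j/2$.
\item[(b)] For each $j\le N$, the set $E_j$ has at most $CN^3$ elements.
\item[(c)] With $r=2^{-N/4}$, the set $E_N$ either has diameter at most $2r$ or lies within distance $2r$ of $\{0,1\}$.
\end{itemize}
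\end{lemma}

\begin{proof}
(a) Let $t_I$ be an endpoint of $I$ at which $yt$ is largest. For $t\in I$,
\[W(t)-W(t_I)\le Z_\ep(t)-Z_\ep(t_I)+|\beta|2^{-j}.\]
By \eqref{eq:incr}, $\Var(Z_\ep(t)-Z_\ep(s))\le CN2^{-j}|t-s|$ for $s,t\in I$. The Sudakov--Fernique comparison with Brownian motion gives $\e\max_{t\in I}\{Z_\ep(t)-Z_\ep(t_I)\}\le C\sqrt N\,2^{-j}$. By the Borell--TIS inequality, the bound in (a) fails for $I$ with probability at most $e^{-2N}$, provided $L$ is large; see \cite[Ch.~2]{AT} for both inequalities. There are fewer than $2^{N+1}$ intervals.

For (b) and (c) we split off independent bumps. By Lemma~\ref{lem:cov}(iii), $K_\ep[\mu]\ge\frac12\|\mu\|^2$ for $\mu$ supported in $G_N$. By Lemma~\ref{lem:cov}(ii) there is thus a constant $c_0>0$ such that, for any scale and any set $\mathcal I$ of inner indices, $K_\ep-c_0^2\sum_{i\in\mathcal I}\psi_i\otimes\psi_i$ is a covariance on $G_N$. On $G_N$ we may therefore write, in law,
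\begin{equation}\label{eq:split}
W=W'+c_0\sum_{i\in\mathcal I}\zeta_i\psi_i ,
\end{equation}
where the $\zeta_i$ are independent standard normal variables, independent of $W'$.

(b) Take $r=N^22^{-j}$. Each inner cell contains $N^2$ points of $G_j$, and $O(N^2)$ points of $G_j$ lie in no inner cell. Let $\mathcal I$ consist of the inner indices of one parity. It suffices to show that, with probability at least $1-2e^{-N}$, only $O(N)$ of the cells $I_i$, $i\in\mathcal I$, meet $E_j$. We may assume that $\mathcal I$ has more than $N$ elements.

Condition on $W'$. The bumps in \eqref{eq:split} now have disjoint supports, and $\psi_i=r$ on $I_i$. The variables $\xi_i:=\max_{G_j\cap I_i}W$ are thus independent and normal, with standard deviation $c_0r$. Choose $x_0$ with $\sum_{i\in\mathcal I}\p(\xi_i>x_0\,|\,W')=N$. Then $\max_i\xi_i>x_0$ with conditional probability at least $1-e^{-N}$. In that case, every cell $I_i$, $i\in\mathcal I$, that meets $E_j$ satisfies $\xi_i\ge x_0-\Delta_j$.

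Put $h:=\Delta_j/(c_0r)=L/(c_0N)$. We have $\phi/\Psi\le N+1$ on $(-\infty,N]$, and $\Psi(N-h)\le e^{-N}$ for large $N$. Therefore
\[
\Psi(x-h)\le C\,\Psi(x)+e^{-N},\qquad x\in\R .
\]
The number of $i\in\mathcal I$ with $\xi_i\ge x_0-\Delta_j$ is thus a sum of independent indicators, with mean at most $CN+2^Ne^{-N}$. By the exponential Markov inequality it exceeds $C'N$ with probability at most $e^{-N}$, for a suitable $C'$.

(c) Take $r=2^{-N/4}$ and $\mathcal I=\{i\}$, with $i$ inner. If $E_N$ meets both $I_i$ and $\{\psi_i=0\}$, then
\[
\Big|\max_{G_N\cap I_i}W-\max_{G_N\cap\{\psi_i=0\}}W\Big|\le\Delta_N .
\]
Given $W'$, this difference is normal with standard deviation $c_0r$. The event therefore has probability at most $C\Delta_N/r$. The union over all inner $i$ has probability at most $C\Delta_N/r^2=O(N2^{-N/2})$. Outside this union, either $E_N$ meets no inner cell, or it lies in the support of a single bump.
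\end{proof}

\begin{proposition}\label{prop:hol}
For all large $N$ and all $y\in\R$ there is a holomorphic function $F_N(\cdot,\cdot,y)$ on
\[
\mathbb D_N:=\{(z,\beta)\in\mathbb C^2:\ |z|<N^{-7},\ |\beta-\beta_0|<N^{-7}\},
\]
measurable in $y$, such that $|F_N|\le C$ on $\mathbb D_N$, and $|F-F_N|\le C2^{-N/8}$ at the real points of $\mathbb D_N$ with $z\ge0$.
\end{proposition}

\begin{proof}
Define sets $A_j\subset G_j$ as follows. Start from $A_0:=\{0,1\}$. Given $A_j$, select the points $t\in A_j$ with $W(t)\ge\max_{A_j}W-\Delta_j$, and form $A_{j+1}$ by adding their neighbors in $G_{j+1}$ to $A_j$. Let $\hat\sigma$ be the first maximizer of $W$ on $A_N$. With $n:=N^5$, put for real parameters
\[
F_N(\ep,\beta,y):=\e\big[S_\ep(\hat\sigma);\ \#A_N\le n\big].
\]

\emph{Accuracy.} Assume (a)--(c) of Lemma~\ref{lem:near}. We show by induction that $E_j\subset A_j$, which is clear for $j=0$. If it holds for $j$, then the points selected from $A_j$ are exactly those of $E_j$. Let $t\in E_{j+1}$. If $t\in G_j$, then $t\in E_j$. Otherwise, by (a), $t$ has a neighbor $t'\in G_j$ with
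\[W(t')\ge W(t)-\Delta_j/2\ge\max_{G_j}W-\Delta_j,\]
so that $t'\in E_j$. In both cases $t\in A_{j+1}$.

By (b) it follows that $\#A_N=O(N^4)$, so $\#A_N\le n$ for large $N$. Moreover $\hat\sigma\in E_N$. By (a), $\sigma=\sigma(\ep,\beta,y)$ is within distance $2^{-N}$ of $E_N$. In either case of (c), \eqref{eq:holder} gives $|S_\ep(\sigma)-S_\ep(\hat\sigma)|\le C2^{-N/8}$. Since $0\le S_\ep\le1$, this proves the bound on $F-F_N$.

\emph{Continuation.} For $A\subset G_N$ write $A^\circ:=A\setminus\{0,1\}$. The procedure only reads the values of $W$ on $A_N$. So the event $\{A_N=A,\ \hat\sigma=t\}$ states that the restriction of $Z_\ep+\beta d_\ep$ to $A^\circ$ lies in a Borel set $\Omega_{A,t}\subset\R^{A^\circ}$. This set depends on $N$ and $y$, but not on $(\ep,\beta)$. Hence
\begin{equation}\label{eq:sum}
F_N(\ep,\beta,y)=\sum_{\#A\le n}\ \sum_{t\in A}S_\ep(t)\int_{\Omega_{A,t}}\varphi^A_{\ep,\beta}(x)\,\dd x,
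\end{equation}
where $\varphi^A_{\ep,\beta}$ is the normal density with mean $\beta d_\ep$ and covariance $K_\ep$, both restricted to $A^\circ$.

Let $\Sigma$ be the matrix $K_0$ on $A^\circ$, which is positive definite by Lemma~\ref{lem:cov}. In the coordinates $v=\Sigma^{-1/2}(x-\beta_0d_0)$, and with $z$ in place of $\ep$, the density is
\begin{equation}\label{eq:dens}
(2\pi)^{-\#A^\circ/2}\exp\Big(-\tfrac12\,{\rm tr}\log({\rm Id}+\Theta)-\tfrac12(v-a)^{\top}({\rm Id}+\Theta)^{-1}(v-a)\Big),
\end{equation}
where $\Theta:=\Sigma^{-1/2}(K_z-K_0)\Sigma^{-1/2}$ and $a:=\Sigma^{-1/2}(\beta d_z-\beta_0d_0)$.

Let $(z,\beta)\in\mathbb D_N$. Lemma~\ref{lem:cov}(iii), applied to the real and imaginary parts of the symmetric matrix $\Theta$, bounds its operator norm by $CN^{-6}$. Lemma~\ref{lem:cov}(i) and the Schwarz lemma give $|a|\le CN^{-7}$. So \eqref{eq:dens} is holomorphic on $\mathbb D_N$. The trace in it is $O(nN^{-6})=O(1)$. For large $N$, the real part of the quadratic form is at least
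\[
|v|^2-CN^{-6}(|v|^2+1)\ge\frac{|v|^2}{1+1/n}-1 .
\]
Since $(1+1/n)^{\#A^\circ/2}\le\sqrt e$, we conclude that $|\varphi^A_{z,\beta}|\le C\,\tilde\varphi^A$. Here $\tilde\varphi^A$ is the density of the restriction to $A^\circ$ of the process $\sqrt{1+1/n}\,Z_0+\beta_0d_0$.

This process does not depend on $A$, and the pairs $(A,t)$ label disjoint outcomes when the procedure is applied to it, with the trend $yt$ added. Therefore $\sum_{A,t}\int_{\Omega_{A,t}}\tilde\varphi^A\le1$. As $S_z$ is bounded, \eqref{eq:sum} extends to a holomorphic function on $\mathbb D_N$ that is bounded by $C$.
\end{proof}

\begin{proposition}\label{prop:taylor}
For each integer $m\ge1$ there are polynomials $P_y$ in two variables, of degree at most $m$ and with coefficients that are bounded and measurable in $y$, such that
\[
|F(\ep,\beta,y)-P_y(\ep,\beta-\beta_0)|\le C_m\,(\ep+|\beta-\beta_0|)^m,\qquad\ep\in[0,\tfrac12],\ \ \beta,y\in\R .
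\]
\end{proposition}

\begin{proof}
In this proof constants may depend on $m$. Let $P^N$ be the Taylor polynomial of degree $m$ of $F_N(\cdot,\cdot,y)$ at $(0,\beta_0)$. Put
\[
\eta_N:=2^{-N/(8m+8)},\qquad Q_N:=[0,\eta_N]\times[\beta_0-\eta_N,\beta_0+\eta_N].
\]
Choose $N_1$ so that, for $N\ge N_1$, Proposition~\ref{prop:hol} applies and $\eta_N\le\frac12N^{-7}$. For such $N$, Cauchy's estimates give
\[
|F-P^N|\le C2^{-N/8}+C(N^7\eta_N)^{m+1}\le C\eta_N^{m+1/2}\qquad\text{on }Q_N .
\]
Hence $|P^{N+1}-P^N|\le C\eta_N^{m+1/2}$ on $Q_{N+1}$. Rescale $Q_{N+1}$ to a fixed rectangle, and use that all norms on the polynomials of degree at most $m$ are equivalent. It follows that the coefficients of total degree $j$ of $P^{N+1}-P^N$ are at most $C\eta_N^{m+1/2-j}$ in absolute value.

These bounds decay geometrically in $N$, so $P^N$ converges to a polynomial $P_y$. Its coefficients are bounded uniformly in $y$, because those of $P^{N_1}$ are. Summing the differences gives $|F-P_y|\le C\eta_N^{m+1/2}$ on $Q_N$. This proves the claim at $(0,\beta_0)$. It also proves it on each $Q_N\setminus Q_{N+1}$, where $\ep+|\beta-\beta_0|\ge\eta_{N+1}$. Outside $Q_{N_1}$ the claim holds because $0\le F\le1$ and $P_y$ has degree at most $m$.
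\end{proof}

\section{Proofs of Theorems \ref{thm:1}--\ref{thm:2}}\label{sec:proofs}

We begin with Theorem~\ref{thm:2}, since the other proof uses it. Let $\lambda_1$ be the unit mass at $0$, and let $\lambda_k(\dd u):=k(k-1)u^{k-2}\dd u$ on $(0,\infty)$ for $k>1$. Then $x^k=\int(x-u)^+\lambda_k(\dd u)$ for $x\ge0$.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Integrate the identity of Proposition~\ref{prop:stop} against $\lambda_k$, and substitute $u=T^Hw$ and $T=b^p$. This gives
\begin{equation}\label{eq:Mk}
\mathscr M_k(H)=2H\iint F\big(\ep,\sqrt\ep\,(b+w),w/\sqrt\ep\big)\;b^{kp-k-1}\phi(b+w)\,\dd b\,\lambda_k(\dd w),
\end{equation}
where $b$ ranges over $(0,\infty)$. We use the identity $\int_0^\infty x^{kp-2}\phi(x)\,\dd x=\kappa_k(H)/(2(kp-1))$.

For $k=1$, the measure against which $F$ is integrated is $2Hb^{p-2}\phi(b)\,\dd b$. It equals $H\kappa(H)/(p-1)=\kappa(H)/p$ times the law of $R$. For $k>1$, the substitution $w=xv$, $b=x(1-v)$ turns the measure into
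\[
2Hk(k-1)\,x^{kp-2}\phi(x)\;v^{k-2}(1-v)^{kp-k-1}\,\dd x\,\dd v .
\]
This is a multiple of the law of $(R,V)$. Since $H=(kp-k)/(kp)$, its total mass is
\[
Hk(k-1)\,\frac{\kappa_k(H)}{kp-1}\,\frac{\Gamma(k-1)\Gamma(kp-k)}{\Gamma(kp-1)}=\binom{kp}{k}^{-1}\kappa_k(H).
\]
This proves \eqref{eq:rep}.

For $H\le\frac12$ the function $S_\ep$ is convex and symmetric, so $S_\ep\ge S_\ep(\frac12)=(4^\ep-1)/(2\ep)$. For $H\ge\frac12$, the upper bounds in \eqref{eq:bounds} follow from \eqref{eq:Smax}. Evaluating $X$ at $t=uH/(1-H)$ gives
\[\p(M>u)\ge\Psi\big(u^{\ep}/\nu(H)\big)=\p\big((\nu(H)\mathscr N^+)^p>u\big),\qquad u>0.\]
Hence $\mathscr M_k(H)\ge\frac12\nu(H)^{kp}\kappa_k(H)$, which is the lower bound.

For $k=1$, the logarithm of the ratio of the third and first terms in \eqref{eq:bounds} is
\[
\Lambda(\ep):=\log\frac{4^\ep-1}{\ep}-\frac{1-\ep}{\ep}\log(1-\ep).
\]
With $x=\ep\log2$, its derivative is
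\[
\Lambda'(\ep)=\Big(1+\coth x-\frac1x\Big)\log2-\sum_{j\ge1}\frac{\ep^{j-1}}{j+1}.
\]
The Langevin function $\coth x-1/x$ is concave on $(0,\infty)$, so $\Lambda'$ is concave. Also $\Lambda'(0+)=\log2-\frac12>0$ and $\Lambda'(\frac12)=0$. Thus $\Lambda$ increases on $(0,\frac12]$, and $\Lambda(\frac12)=\log4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
Constants may now depend on $k$ and $m$, and we take $\ep\le\frac12$. In \eqref{eq:Mk} put $b=\gamma/\sqrt\ep$ and $w=\sqrt\ep\,y$, so that $\phi(b+w)=\phi(b)\,e^{-\gamma y-\ep y^2/2}$. Let $\gamma_\ep$ be $\sqrt\ep$ times a chi variable with $kp-k$ degrees of freedom. Dividing \eqref{eq:Mk} by the total mass computed above, we obtain
\begin{equation}\label{eq:quot}
\mathscr R_k(H)=\frac{\e\,\Phi_F(\ep,\gamma_\ep)}{\e\,\Phi_1(\ep,\gamma_\ep)},\qquad
\Phi_F(\ep,\gamma):=\int e^{-\gamma y-\ep y^2/2}F(\ep,\gamma+\ep y,y)\,\lambda_k(\dd y).
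\end{equation}
Here $\Phi_1$ is defined in the same way, with $1$ in place of $F$.

Fix $m$ and write $\theta:=\ep+|\gamma-\sqrt k|$. Suppose first that $\theta\le\frac12$, so that $\gamma\ge\frac12$. We expand both factors of the integrand in the variables $(\ep,\gamma-\sqrt k)$.
\begin{itemize}
\item By Proposition~\ref{prop:taylor} with $\beta_0=\sqrt k$, the factor $F(\ep,\gamma+\ep y,y)$ is a polynomial with coefficients bounded by $C(1+y)^m$, up to an error of at most $C(1+y)^m\theta^m$.
\item By Taylor's formula the same holds for the exponential factor, with $(1+y)^{2m}e^{-y/2}$ in place of $(1+y)^m$.
\end{itemize}
Multiplying and integrating, we find a polynomial $\Pi$ of degree less than $m$, with constant term $\Phi_F(0,\sqrt k)$, such that
\begin{equation}\label{eq:Pi}
|\Phi_F(\ep,\gamma)-\Pi(\ep,\gamma-\sqrt k)|\le C\,\theta^m\,(1+\gamma^{1-k}).
\end{equation}
Since $0\le\Phi_F(\ep,\gamma)\le C\gamma^{1-k}$, this bound also holds when $\theta>\frac12$ and $\gamma>0$.

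For each real $s$ and all small $\ep$,
\[
\e\,\gamma_\ep^s=(2\ep)^{s/2}\,\Gamma\Big(\frac k{2\ep}-\frac k2+\frac s2\Big)\Big/\,\Gamma\Big(\frac k{2\ep}-\frac k2\Big).
\]
By Stirling's series, this has an asymptotic expansion in nonnegative integer powers of $\ep$, with constant term $k^{s/2}$. So $\e\,\Pi(\ep,\gamma_\ep-\sqrt k)$ has such an expansion too, with constant term $\Phi_F(0,\sqrt k)$.

Next, $|\gamma_\ep-\sqrt k|\le|\gamma_\ep^2-k|$, and the central moments of the chi-square law give $\e(\gamma_\ep^2-k)^{2m}=O(\ep^m)$. By the Cauchy--Schwarz inequality, the right side of \eqref{eq:Pi} at $\gamma=\gamma_\ep$ has mean $O(\ep^{m/2})$. As $m$ is arbitrary, the numerator in \eqref{eq:quot} has an asymptotic expansion to all orders in integer powers of $\ep$. The same argument applies to the denominator, whose constant term $\Phi_1(0,\sqrt k)$ is positive. The quotient therefore has such an expansion, with constant term
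\[
\frac{\Phi_F(0,\sqrt k)}{\Phi_1(0,\sqrt k)}=\e\,F(0,\sqrt k,Y_k)=\mathscr C_k .
\]

Finally, $\nu(H)^{kp}\sim(\ep/e)^k$ and $\binom{kp}k\sim(k/\ep)^k/\Gamma(k+1)$ as $H\uparrow1$. Passing to the limit in \eqref{eq:bounds} gives
\[
0<\frac{(k/e)^k}{2\,\Gamma(k+1)}\le\mathscr C_k\le\log2 .\qedhere
\]
\end{proof}

\section{Discussion and conclusions}\label{sec:disc}

We have expressed every moment of order $k\ge1$ of the all-time supremum through the location of the maximum of a bridge on the unit interval. This determines the behavior of these moments as $H\uparrow1$ to all orders in $1-H$.

Several questions remain. Like the Pickands and Piterbarg constants, $\mathscr C$ is given as a Gaussian expectation, and we do not know a closed form for it. The proof of Proposition~\ref{prop:hol} does show that it is approximated within $O(2^{-N/8})$ by the mean of a variable in $[0,1]$ that uses at most $N^5$ values of $Z_0$, so it is accessible to simulation. We have not proved that the series in Theorem~\ref{thm:1} converges. Nor have we proved that $\mathscr R_1(\cdot)$ is decreasing, although this seems plausible. By \eqref{eq:bounds} its maximum on $[\frac12,1)$ is $\mathscr R_1(\frac12)=1$, and monotonicity would show that its infimum there is $\mathscr C$.

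\end{document}
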